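# A short proof that steady Euler flows in an annulus without interior stagnation points are circular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhan proved that a steady planar Euler flow in an annulus, tangent to the boundary and without interior stagnation points, is circular. Their proof rests on Brock's theory of continuous Steiner symmetrization. We give a short, self-contained proof that uses no elliptic theory and no symmetrization. It applies Wirtinger's inequality on the level curves of the pressure, parametrized by the angle of the velocity.

## 1. Introduction

Let $0<a<b<\infty$, $\Omega=\{x\in\mathbb R^2: a<|x|<b\}$ and $C_r=\{|x|=r\}$. Write $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

**Theorem** (Wang–Zhan [11, 12]). *Let $v\in C^2(\overline\Omega;\mathbb R^2)$ and $P\in C^1(\Omega)$ satisfy*

$$
(v\cdot\nabla)v=-\nabla P,\quad \operatorname{div}v=0\quad\text{in }\Omega,\qquad x\cdot v=0\quad\text{on }\partial\Omega .
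$$

*If $|v|>0$ in $\Omega$, then $v$ is circular: $v(x)$ is parallel to $x^\perp$ at every point.*

The velocity may vanish on any part of $\partial\Omega$, and to any order.

### Previous proofs

Hamel and Nadirashvili [7] proved the theorem when the stagnation set is a proper subset of one boundary circle, and asked whether this restriction can be dropped. They show that the stream function solves an equation $\Delta u+f(u)=0$, and then use moving planes.

In the general case $f$ need not be Lipschitz at the ends of its interval of definition. Wang and Zhan [11, 12] make the same reduction and then invoke Brock's local symmetry theorem for continuous $f$ [1, Theorem 6.1 and Corollary 7.6]. Their deduction is brief because the difficulty lies in that theorem. Its proof requires the construction of continuous Steiner symmetrization, estimates along the symmetrization, and an analysis of the case where the Dirichlet energy is stationary to first order.

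Drivas and Nualart [2] extend the result to laminar flows, again through semilinear equations and local symmetry. For the straight periodic channel, Gui, Xie and Xu [5] prove an analogous result by a direct energy argument. For the annulus, the simplest proof of the full theorem that I know of is that of [11].

### What is new

The contribution of this paper is the proof. It does not use the equation $\Delta u+f(u)=0$, a maximum principle, moving planes, rearrangement, or any lemma from the papers above. It rests on two observations.

1. The integral of $|v|^2-x\cdot\nabla P$ over $\Omega$ is zero. Yet each regular level set of the pressure contributes a nonnegative amount to it, by Wirtinger's inequality, because the velocity turns through at most $2\pi$ along that set.
2. Every stagnation point is a critical point of $P$. So regular level sets of $P$ never meet the boundary stagnation points, which were the obstacle in [7].

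Some of the ideas have precedents. Lions [9] obtained symmetry by combining a Pohozaev identity with the isoperimetric inequality; see also [10]. That method uses the level sets of $u$ and needs a sign condition on $f$. Using the level sets of $P$ avoids such a condition. The use of Wirtinger's inequality follows Hurwitz's proof of the isoperimetric inequality [8]. The angle of the velocity was used for rigidity of shear flows in [6, 4]. Gui, Li, Xie and Xu [3] study level curves of the pressure, and the winding of the velocity along them, to obtain pressure estimates. I have seen only excerpts of [3], and I claim no novelty for identities (2)–(4) below.

### Tools

Besides calculus and elementary plane topology, we use four textbook facts.

* **Turning tangents.** The tangent of a regular Jordan curve, traversed counterclockwise, turns through $2\pi$.
* **Sard's theorem.** The critical values of a $C^2$ function of one or two variables form a null set.
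* **Coarea formula.** If $P\in C^1(\overline\Omega)$ and $F\in C(\overline\Omega)$, then
$$
\int_{\{\nabla P\ne0\}}F\,dx=\int_{\mathbb R}\int_{\{P=s,\ \nabla P\neq 0\}}\frac{F}{|\nabla P|}\,d\ell\,ds .
$$
* **Wirtinger's inequality.** If $h$ is continuous, piecewise $C^1$ and $T$-periodic with mean $m$, and $0<T\le2\pi$, then $\int_0^T (h-m)^2\,dt\le\int_0^T h'^2\,dt$.

## 2. Proof of the theorem

### Step 1. The angle of the flow and three identities

Since $v$ is divergence free and tangent to $\partial\Omega$, we have $v=\nabla^\perp u$ for a function $u$ with constant values $u_a$ on $C_a$ and $u_b$ on $C_b$. As $u$ has no critical point in $\Omega$, we may assume that $u_a<u<u_b$ in $\Omega$, replacing $v$ by $-v$ if necessary.

For $u_a<c<u_b$, the set $\{u=c\}$ is a finite union of disjoint regular Jordan curves. In fact *it is a single curve surrounding the hole*. Otherwise one of the curves, or a pair of them, would bound a subdomain of $\Omega$, and $u$ would have an extremum there.

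On $G=\{x\in\overline\Omega: v(x)\ne0\}$, which contains $\Omega$, put

$$
n=\frac{\nabla u}{|v|}=(\cos\phi,\sin\phi),\qquad \tau=n^\perp=\frac v{|v|},\qquad k=x\cdot n,\qquad h=x\cdot\tau .
$$

Let $\theta$ be the polar angle of $x$. The angles $\phi$ and $\theta$ are defined modulo $2\pi$. Both increase by $2\pi$ around a counterclockwise level curve of $u$; for $\phi$ this is the theorem of turning tangents. Every closed curve in $G$ can be pushed radially into $\Omega$, where it is homotopic to a multiple of that level curve. Hence

$$
\oint d\phi=\oint d\theta\qquad\text{along every closed curve in }G. \tag{1}
$$

Since $\nabla P=-(v\cdot\nabla)v$, we have $P\in C^2(\overline\Omega)$, and $\nabla P=0$ wherever $v=0$. The Euler equations also give

$$
\nabla\big(P+\tfrac12|v|^2\big)=\Delta u\,\nabla u, \tag{2}
$$

$$
|v|^2\nabla\phi=\nabla^\perp P\quad\text{in }G, \tag{3}
$$

$$
\int_\Omega\big(|v|^2-x\cdot\nabla P\big)\,dx=0. \tag{4}
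$$

Identity (2) is Bernoulli's law. It shows that $P+\frac12|v|^2$ is constant on each level curve of $u$, including $C_a$ and $C_b$. For (3), use $\partial_1v_1=-\partial_2v_2$ to write

$$
|v|^2\nabla\phi=v_1\nabla v_2-v_2\nabla v_1=(v\cdot\nabla v_2,\,-v\cdot\nabla v_1)=(-\partial_2P,\partial_1P).
$$

For (4), the integrand equals $\operatorname{div}\big((x\cdot v)v\big)$, and $x\cdot v=0$ on $\partial\Omega$.

### Step 2. Along a level set of the pressure, the velocity turns through at most $2\pi$

Let $\Gamma_s=\{x\in\overline\Omega:P(x)=s\}$. Call $s$ *regular* if it is a regular value of both $P|_\Omega$ and $P|_{\partial\Omega}$. By Sard's theorem, almost every $s$ is regular.

Fix a regular $s$. Then $\nabla P\neq 0$ on $\Gamma_s$, and $\Gamma_s$ meets $\partial\Omega$ transversally. So the boundary of $E=\{x\in\overline\Omega:P(x)\le s\}$ consists of finitely many disjoint piecewise $C^1$ Jordan curves. Orient them with $E$ on the left. On $\Gamma_s$ this is the direction of $\nabla^\perp P$.

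Call such a curve a *loop* if it meets $\Gamma_s$. A loop is either a closed component of $\Gamma_s$, or it alternates between arcs of $\Gamma_s$ and arcs of $\partial\Omega$. We call the latter *wall arcs*.

*Every loop lies in $G$.* Indeed, $v\ne0$ on $\Gamma_s$ because $\nabla P\ne0$ there. On a wall arc we have $P\le s$, with equality at the endpoints. By Bernoulli's law, $|v|$ on the arc is at least its value at the endpoints, which is positive.

It follows that $n=\pm x/|x|$ on each wall arc, with a fixed sign. Therefore

$$
h,\quad k,\quad u\quad\text{and}\quad\phi-\theta\quad\text{are constant on each wall arc.} \tag{5}
$$

Let $\theta_a,\theta_b\in[0,2\pi]$ be the angular measures of $E\cap C_a$ and $E\cap C_b$. Then

$$
\int_{\Gamma_s}d\phi=\int_{\Gamma_s}d\theta=\theta_a-\theta_b\le2\pi. \tag{6}
$$

The first equality follows from (1), applied to each loop, and (5). The second is Green's theorem, which gives $\int_{\partial E}d\theta=0$ because $0\notin E$.

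### Step 3. The pressure is constant along streamlines

For a loop $L$ at a regular level $s$, set

$$
J(L)=\int_{L\cap\Gamma_s}\frac{|v|^2-x\cdot\nabla P}{|\nabla P|}\,d\ell .
$$

**Claim.** *We have $J(L)\ge0$. If $J(L)=0$, then $v\cdot\nabla P=0$ on $L\cap\Gamma_s$.*

*Proof.* Parametrize the components of $\Gamma_s$ by

$$
x'(t)=\frac{|v|^2}{|\nabla P|^2}\,\nabla^\perp P. \tag{7}
$$

By (3), $\phi'=1$ on all of $\Gamma_s$. Run through the components of $L\cap\Gamma_s$ in their cyclic order, jumping over the wall arcs. By (6), this takes a total time $T\le2\pi$. By (5), the functions $h,k,u$ do not change at the jumps. They are therefore continuous, piecewise $C^1$, $T$-periodic functions of $t$.

From $x=kn+h\tau$, $n'=\tau$ and $\tau'=-n$ we get

$$
x'=(k'-h)\,n+(h'+k)\,\tau,\qquad x'-x^\perp=k'n+h'\tau .
$$

By (7), $d\ell=|v|^2|\nabla P|^{-1}dt$, and so

$$
J(L)=\int_0^T\big(|x'|^2-x^\perp\cdot x'\big)\,dt=\int_0^T\big(k'^2+h'^2-hk'+kh'\big)\,dt .
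$$

Let $m$ be the mean of $h$. By periodicity, $\int_0^T kh'\,dt=-\int_0^T hk'\,dt$ and $\int_0^T mk'\,dt=0$. Hence

$$
J(L)=\int_0^T(k'-h+m)^2\,dt+\int_0^T\big(h'^2-(h-m)^2\big)\,dt .
$$

The last integral is nonnegative by Wirtinger's inequality, so $J(L)\ge0$.

If $J(L)=0$, then $x'\cdot n=k'-h=-m$, and thus $u'=-m|v|$. Since $u$ is periodic and $|v|>0$, we must have $m=0$. So $x'\cdot n=0$, which by (7) means $v\cdot\nabla P=0$. This proves the Claim.

By (4) and the coarea formula,

$$
0=\int_{\{\nabla P=0\}}|v|^2\,dx+\int_{\mathbb R}\ \sum_{L\text{ at level }s}J(L)\ ds .
$$

All terms are nonnegative. By the Claim, $v\cdot\nabla P=0$ on $\Gamma_s$ for almost every $s$. If $v\cdot\nabla P$ were nonzero at some point of $\Omega$, it would be nonzero on a small disk, and $P$ would take a whole interval of values on that disk. This is impossible, so

$$
v\cdot\nabla P=0\quad\text{in }\Omega. \tag{8}
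$$

### Step 4. The flow is circular

By (8) and Bernoulli's law, $|v|$ is constant on each curve $\{u=c\}$. Thus $|\nabla u|=g(u)$ in $\Omega$ for some positive function $g$ on $(u_a,u_b)$.

Fix $x_0\in\Omega$, and let $y(c)$ solve

$$
\frac{dy}{dc}=\frac{\nabla u(y)}{|\nabla u(y)|^2},\qquad y(u(x_0))=x_0 .
$$

Then $u(y(c))=c$. Hence $y$ exists for all $c\in(u_a,u_b)$, and $|y|$ tends to $a$ and $b$ at the two ends. Also $g(c)=|\nabla u(y(c))|$ is continuous. Substituting $c=u(r,0)$, we find that the length of $y$ is

$$
\int_{u_a}^{u_b}\frac{dc}{g(c)}=\int_a^b\frac{\partial_1u(r,0)}{|\nabla u(r,0)|}\,dr\le b-a .
$$

A curve that crosses the annulus and has length at most $b-a$ is a radial segment. So $\nabla u(x_0)$ is parallel to $x_0$, and $v(x_0)$ is parallel to $x_0^\perp$. ∎

## 3. The disk

The same argument gives the companion result of Wang and Zhan [12] for the disk.

**Corollary of the proof.** *Let $B=\{|x|<b\}$, and let $v\in C^2(\overline B)$ be a steady Euler flow tangent to $C_b$ with exactly one stagnation point $z$ in $B$. Then $z=0$ and $v$ is circular.*

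*Proof.* In Step 1, the point $z$ plays the role of the hole. We may assume $u(z)<u<u_b$ in $B\setminus\{z\}$, and the intermediate level sets are single Jordan curves around $z$. So (1) holds with $\theta$ replaced by the polar angle about $z$. Identities (2)–(4) hold with $B$ in place of $\Omega$.

In Step 2, the loops again lie in $G$ and (5) is unchanged. By the new form of (1), the integral of $d\phi$ over all the loops is $2\pi\mathbf 1_E(z)$ if $C_b\not\subset E$, and $2\pi\mathbf 1_E(z)-2\pi$ if $C_b\subset E$. In the first case the wall arcs contribute $\theta_b$. In the second case there are no wall arcs and $\theta_b=2\pi$. So (6) becomes

$$
\int_{\Gamma_s}d\phi=2\pi\mathbf 1_E(z)-\theta_b\le 2\pi .
$$

Step 3 is unchanged.

In Step 4, make the substitution along a shortest segment from $z$ to $C_b$. This shows that every point of $B\setminus\{z\}$ lies on a gradient line of $u$ from $z$ to $C_b$ of length at most $b-|z|$. Thus all of $B$ lies within distance $b-|z|$ of $z$, which forces $z=0$. The gradient lines then have length at most $b$, so they are radii. ∎
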